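\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\HH}{{\cal H}}
\newcommand{\FF}{{\cal F}}
\begin{document}
\begin{center}
{\Large{\bf Confinement and Bloch Quasi-Excitations \\ in the t-J Ladder at Arbitrary Hopping}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Abstract}
\end{center}

We prove that holons and spinons are confined in the two-leg t-J ladder, for arbitrary hopping amplitudes. The only assumption is that the {\it undoped} ladder has a unique translation-invariant ground state with a gap $\Delta$. This is a known theorem when the leg exchange is a small fraction of the rung exchange, and there our results are unconditional. At every doping, a hole-free stretch of a low-energy state is in the undoped ground state, up to an error that decreases faster than any power of the distance to the holes. For finitely many holes on the infinite ladder, the spectrum at fixed momentum is discrete below the thresholds for exciting the spin background and for breaking up the cluster. In particular a single hole always forms an analytic Bloch band, and its spin stays attached to its charge. The electron spectral function has a pole at weak hopping. As the hopping grows, the residue can vanish only at isolated values until the pole reaches the threshold. The proofs use a time-averaged exchange of an interval between two copies of the ladder.

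\section{Introduction}

Ladders are the simplest systems in which holes move through a spin liquid with an energy gap \cite{DR}. In a single chain an electron decays into a holon and a spinon, which is called charge-spin separation (CSS). Whether a second leg prevents this decay is a basic question about doped Mott insulators.

Ichinose and Matsui \cite{IM} studied it in the slave-fermion-CP$^1$ representation. They argued that the composite gauge field of the two-leg ladder is confining, so that the quasi-excitations are gauge-neutral objects such as electrons and triplets. This agrees with exact diagonalization \cite{TTR}. Their argument expands about short-range antiferromagnetic order and keeps low orders of a hopping expansion, so it has no control at large $t/J$.

That regime has since been disputed. On the basis of numerical work, Zhu, Weng and collaborators proposed that one hole localizes itself \cite{Zhu1}, and later that it ceases to be a Bloch quasi-particle although the spin gap stays open \cite{Zhu2}. White, Scalapino and Kivelson \cite{WSK} found an ordinary quasi-particle whose band minimum moves; see also Ref.\cite{LJD}.

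In the present paper we derive confinement from properties of the undoped ladder alone, with no expansion in the hopping or in the doping. Theorem 1 shows that, at any doping, the disturbance of the spin background is bound to the holes. Theorem 2 shows that holes and bound clusters of holes are Bloch particles created by almost local operators. Theorem 3 concerns the weight of the bare electron.

The rigorous results closest to these are of three kinds. Yarotsky \cite{Yq} constructed quasi-particles in weakly coupled lattice systems; for the ladder this needs a small leg hopping. Haegeman et al.\ \cite{Hae} showed that an isolated band is created by almost local operators, but they assume that the band is isolated, which is the point at issue here. Finally, the screening of perturbations at fixed positions is known in several settings \cite{LPPL}, and Ref.\cite{LD} concerns the local determination of low-energy states in spin chains. Here the perturbations are mobile, arbitrarily strong, and may have finite density. Theorem 2 is an analogue of the HVZ theorem for polarons \cite{Mol}, but our background is interacting and no Fock space is available.

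The plan is as follows. Sect.2 defines the model and states the assumption. Sect.3 introduces the exchange operator on which the proofs rest. Sect.4 treats the spin background at arbitrary doping, Sect.5 the quasi-excitations, and Sect.6 the electron spectral weight. Sect.7 discusses the results and their limits.

\section{The t-J model and the undoped ground state}

Sites are labelled $i=(x,a)$, where $x$ is the rung and $a=1,2$ is the leg. Double occupancy is excluded, and
\begin{equation}
H=-\sum_{\langle ij\rangle,\sigma}t_{ij}\big(C^\dagger_{i\sigma}C_{j\sigma}+H.c.\big)
-\sum_{\langle ij\rangle}J_{ij}\,p_{ij}+\mu N_h .
\label{H}
\end{equation}
Here $p_{ij}=\frac14 n_in_j-\vec S_i\cdot\vec S_j$ projects on the two-electron singlet. The couplings are $(t,J)$ on legs and $(t',J')$ on rungs, with $J,J'>0$ and arbitrary real $t,t'$. The number of holes is $N_h=\sum_x m_x$, where $m_x$ counts the holes on rung $x$. Since $N_h$ is conserved, $\mu$ only shifts each sector by a constant and affects none of the theorems. We fix $\mu>2|t|+|t'|$.

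A Jordan-Wigner transformation, taken rung by rung, turns (\ref{H}) into a spin chain with nine states per rung. Supports of operators refer to this chain. We write $H=\sum_x h_x$. The term $h_x$ contains the two leg bonds between $x$ and $x+1$, and half of the rung and $\mu$ terms of these two rungs. All $h_x$ are translates of one operator $h$. On hole-free states $H$ is the Heisenberg ladder, about which we assume the following.

\medskip
\noindent{\bf Assumption (G).} {\it The infinite Heisenberg ladder has exactly one translation-invariant state $\omega$ of minimal energy per rung $e$. In the GNS representation of $\omega$, the ground state is non-degenerate and the rest of the spectrum lies at least $\Delta>0$ above it.}
\medskip

The hopping does not enter (G). A sufficiently weak finite-range perturbation of decoupled sites, each with a non-degenerate gapped ground state, has a unique gapped infinite-volume ground state \cite{Yu}. Hence (G) holds for $J<\epsilon_0J'$, with an absolute constant $\epsilon_0>0$. It is expected for all $J,J'>0$, and numerically $\Delta\simeq0.5J$ at $J'=J$ \cite{WNS}. A gap for even-leg ladders is also the starting point of Ref.\cite{IM}. Results of the type (G) have recently been obtained for the spin-1 chain \cite{Hal}, but we know of no published proof for the isotropic ladder.

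We regard $\omega$ as a state of the nine-state chain. It is pure, because its ground-state vector is non-degenerate \cite{BR}. Its GNS space is $\HH=\bigoplus_{N\ge0}\HH_N$, where $N$ is the number of holes. The vector $\Omega\in\HH_0$ represents $\omega$, and we normalize $H\Omega=0$. The vectors $A\Omega$ with $A$ local form a core for $H$. For an interval $X$ of rungs, let $H_X$ be the sum of the $h_x$ supported in $X$. Let $e_X$ be its lowest eigenvalue, and put $D_X=H_X-e_X\ge0$. We need four facts.

\medskip
(i) Take any state $\varrho$, measure which sites are empty, and put an up spin on each of them. The resulting state $\varrho'$ satisfies
\begin{equation}
\varrho'(h_x)\le\varrho(h_x)-\tfrac12\big(\mu-2|t|-|t'|\big)\,\varrho(m_x+m_{x+1}).
\end{equation}
Indeed, filling does not decrease any $\langle p_{ij}\rangle$, and a hopping term is at least $-|t_{ij}|$ times the number of holes on its bond. It follows that $H\ge0$ on $\HH$, and that $H_X$ has a hole-free ground state. It also follows that $\omega$ is the only translation-invariant energy minimizer of the nine-state chain.

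(ii) Replacing the state on $X$ by a ground state of $H_X$ changes $\langle H\rangle$ by $-\langle D_X\rangle$, apart from two boundary bonds. The new energy is non-negative, so as forms on $\HH$
\begin{equation}
D_X\le H+4\|h\| .
\label{DX}
\end{equation}

(iii) A pure, translation-invariant, gapped ground state of a finite-range chain obeys the area law \cite{area}: the entropies $S(\rho_I)$ of its reduced density matrices $\rho_I$ on intervals $I$ are uniformly bounded. Since ${\rm Tr}\rho_I^2\ge e^{-S(\rho_I)}$, there is a constant $c_0$ with
\begin{equation}
{\rm Tr}\,\rho_I^2\ge c_0>0\qquad\mbox{for every interval }I .
\label{purity}
\end{equation}

(iv) Let $\tau_s(B)=e^{isH}Be^{-isH}$, with $B$ supported in an interval of any length. Let $\tau^{(r)}_s$ keep only the bonds within distance $r$ of that interval. The Lieb-Robinson bound \cite{LR} gives
\begin{equation}
\|\tau_s(B)-\tau_s^{(r)}(B)\|\le C\|B\|\,e^{v|s|-r}.
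\label{LR}
\end{equation}

\section{Exchange of two copies at low energy}

In this section we couple the system under study to a second, undoped ladder. The first copy is either the infinite ladder on $\HH$, a finite open ladder, or a ring. On a ring the Jordan-Wigner ordering is started outside the region of interest. At fixed hole number it only changes the sign of $t$ on the closing bond, and we keep that sign fixed. The second copy is always $\HH$. The doubled Hamiltonian is $H^{(2)}=H\otimes1+1\otimes H$, and $\tau_s$ also denotes its dynamics.

Fix $\eta>0$. Choose a real, even Schwartz function $f$ with $\int f=1$ whose Fourier transform is supported in $[-\eta,\eta]$. For an interval $I=[a,b]$, let $F_I$ exchange the two copies on $I$, and define
\begin{equation}
U_I=\int ds\,f(s)\,\tau_s(F_I).
\label{U}
\end{equation}
Such time averages are a standard tool \cite{Has}, as is the relation between $F_I$ and the purity \cite{swap}. The operator $U_I$ conserves the total number of holes. Like any operator averaged with $f$, it changes the energy by at most $\eta$. Moreover
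\begin{equation}
\langle\Omega\otimes\Omega|U_I|\Omega\otimes\Omega\rangle={\rm Tr}\,\rho_I^2\ge c_0 .
\label{Uvac}
\end{equation}

Below, $\ell$ is a large length. The symbol $\approx$ means equality up to an error of norm at most $C_p\ell^{-p}$ for every $p$, times the norms of the vectors and operators that may vary. Constants depend on the couplings, on $f$ and on the stated energy window. They never depend on $|I|$ or on the length of the ladder.

The exchange commutes with all terms of $H^{(2)}$ except the two bonds that leave $I$. Thus $F_IH^{(2)}F_I=H^{(2)}+V_a+V'_b$, where $V_a$ and $V'_b$ are translates of two fixed local operators. Therefore
\begin{equation}
\tau_s(F_I)=\Gamma_sF_I,\qquad
\partial_s\Gamma_s=-i\,\tau_s(V_a+V'_b)\,\Gamma_s,\qquad\Gamma_0=1 .
\label{Gamma}
\end{equation}
Replace $\tau_s$ by $\tau_s^{(r)}$ in the differential equation. If the $r$-neighborhoods of the two ends are disjoint, the solution is a product of two unitaries, one near each end. By (\ref{LR}),
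\begin{equation}
\|\Gamma_s-\Gamma_{a,s}\Gamma'_{b,s}\|\le Ce^{v|s|-r}.
\label{split}
\end{equation}
Take $r=\lfloor\ell/2\rfloor$ and use the rapid decay of $f$. For $B$ supported in $I$ at distance at least $\ell$ from both ends, we obtain
\begin{equation}
U_I\,(B\otimes1)\approx(1\otimes B)\,U_I .
\label{inter}
\end{equation}

The averaging in (\ref{U}) could make $U_I$ very small on the states of interest. We now show that it does not, provided the ends of $I$ are chosen at random in regions of low energy density. Put $\omega_2=\omega\otimes\omega$ and $D_X^{(2)}=D_X\otimes1+1\otimes D_X$.

\medskip
\noindent{\bf Lemma 1.} {\it Let $Y$ be a local operator of the doubled chain, and let $\bar Y_X$ be the mean of its translates supported in $X$. For each $\epsilon>0$ there are $\theta>0$ and $\ell_0$ such that
$\|(\bar Y_X-\omega_2(Y))u\|\le\epsilon$
whenever $|X|\ge\ell_0$ and $u$ is a unit vector with $\langle u|D^{(2)}_X|u\rangle\le2\theta|X|$.}
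\medskip

\noindent{\it Proof.} Otherwise there are counterexamples $u_j,X_j$ with $|X_j|\to\infty$ and $\theta_j\to0$. Average the state $u_j$ over translations within $X_j$. Every limit point is translation invariant. Its energy per rung is at most $2e$, because $e_X\le\omega(H_X)$. By (i) both marginals equal $\omega$, and since $\omega$ is pure the limit is $\omega_2$. The same argument shows that $\omega_2$ is the unique invariant minimizer of $H^{(2)}$, so it is ergodic.

Let $Y_q$ be the mean of $q$ consecutive translates of $Y-\omega_2(Y)$. Up to $O(q/|X|)$, the operator $\bar Y_X-\omega_2(Y)$ is a mean of translates of $Y_q$. By convexity,
\[
\limsup_j\|(\bar Y_{X_j}-\omega_2(Y))u_j\|^2\le\omega_2(Y_q^\dagger Y_q).
\]
The right side tends to zero as $q\to\infty$ by ergodicity, which is a contradiction. $\square$

\medskip
\noindent{\bf Lemma 2.} {\it There are constants $\theta>0$, $C$ and $\ell_0$ with the following property. Let $X$ and $X'$ be disjoint intervals of $\ell\ge\ell_0$ rungs, with $X$ on the left. Let $Q_X$ project on $D_X>\theta\ell$. There is an average ${\bf E}$ over intervals $I$ that start in $X$ and end in $X'$ such that every vector $\chi$ of the first copy satisfies}
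\begin{equation}
\|\chi\|^2\le C\Big({\bf E}\,\|U_I(\chi\otimes\Omega)\|^2+\|Q_X\chi\|^2+\|Q_{X'}\chi\|^2\Big).
\label{lower}
\end{equation}

\noindent{\it Proof.} Since $\tau_s(F_I)$ is Hermitian and $F_I^2=1$, Eq.(\ref{Gamma}) gives $\tau_s(F_I)\tau_{s'}(F_I)=\Gamma_s\Gamma_{s'}^\dagger$. Put $\epsilon=c_0^2/8$. By (\ref{split}) we can fix $s_0$ and then $r$, independently of $\ell$, so that $U_I^\dagger U_I$ is within $\epsilon$ of
\[
\int_{-s_0}^{s_0}\!ds\int_{-s_0}^{s_0}\!ds'\,f(s)f(s')\,Y_a(s,s')\,Y'_b(s,s').
\]
Here $Y_a=\Gamma_{a,s}\Gamma_{a,s'}^\dagger$ and $Y'_b=\Gamma'_{b,s}\Gamma'^{\,\dagger}_{b,s'}$. Let ${\bf E}$ choose $a$ and $b$ independently and uniformly among the positions for which $Y_a$ and $Y_b'$ are supported in $X$ and $X'$. This turns $Y_aY'_b$ into $\bar Y_X\bar Y'_{X'}$.

The operators $Y(s,s')^\dagger$ and $Y'(s,s')$ form norm-compact families with fixed supports, so Lemma 1 applies to them uniformly. Choose $\theta$ small and then $\ell_0$ large. For every unit vector $u$ with $\langle D_X^{(2)}\rangle,\langle D_{X'}^{(2)}\rangle\le2\theta\ell$, the quantity ${\bf E}\|U_Iu\|^2$ is then within $2\epsilon$ of
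\[
\int_{-s_0}^{s_0}\!ds\int_{-s_0}^{s_0}\!ds'\,f(s)f(s')\,\omega_2(Y)\,\omega_2(Y').
\]
This number depends neither on $u$ nor on the choice of the first copy.

We may assume $\theta\ell_0\ge4\|h\|$. By (\ref{DX}), $u=\Omega\otimes\Omega$ is then admissible, and (\ref{Uvac}) shows that the number is at least $c_0^2-2\epsilon$. The normalized vector $\chi_1\otimes\Omega$, with $\chi_1=(1-Q_X)(1-Q_{X'})\chi$, is also admissible. Hence
\[
{\bf E}\|U_I(\chi_1\otimes\Omega)\|^2\ge\tfrac12c_0^2\,\|\chi_1\|^2 .
\]
Eq.(\ref{lower}) follows from $\|U_I\|\le\int|f|$ and $\|\chi-\chi_1\|^2\le\|Q_X\chi\|^2+\|Q_{X'}\chi\|^2$. $\square$

\section{Spin background in the doped ladder}

In this section the first copy is an open ladder or a ring of $L$ rungs with $N$ holes. Its ground-state energy is $E_L(N)$. Let $\Pi_W$ project on the states with no hole in $W$.

\medskip
\noindent{\bf Theorem 1.} {\it Assume (G), and fix $t,t'$ and $0\le\gamma<\Delta$. Let $P$ project on the $N$-hole states of energy at most $E_L(N)+\gamma$. Let $W$ be an interval of the ladder obtained by adding $R$ rungs to each side of an interval $I$. Then for every $p$ and every operator $A$ supported in $I$,
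\begin{equation}
\big\|P\,\Pi_W\big(A-\omega(A)\big)\Pi_W\,P\big\|\le C_p\,R^{-p}\,\|A\| .
\label{thm1}
\end{equation}
The constant $C_p$ is independent of $L$, $N$ and $|I|$.}
\medskip

\noindent{\it Proof.} Put $\ell=\lfloor R/5\rfloor$; we may assume $\ell\ge\ell_0$. Let $I_j$ be $I$ enlarged by $j\ell$ rungs on each side, and let $X,X'$ be the two parts of $I_4\setminus I_3$. Write $\Pi=\Pi_W$, and choose $\eta$ with $\gamma+2\eta<\Delta$. In Steps 1--3, $\phi$ is any $N$-hole vector of energy at most $E_L(N)+\gamma+\eta$. For an interval $I'$ with $I_1\subset I'\subset I_4$, define an operator on the first copy by
\begin{equation}
K_{I'}=(1\otimes\langle\Omega|)\,U_{I'}\,(1\otimes|\Omega\rangle)=\int ds\,f(s)\,\tau_s(\rho_{I'}).
\end{equation}
It is Hermitian, conserves $N_h$, and changes the energy by at most $\eta$.

\medskip
{\it Step 1: the second copy cannot be excited.} Let $P_0$ project on $\HH_0$. The vector $(1\otimes P_0)U_{I'}(\phi\otimes\Omega)$ has $N$ holes in the first copy, and its total energy is below $E_L(N)+\Delta$. Its second factor must therefore be $\Omega$.

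Let $\tilde U$ be $U_{I'}$ computed with the bonds inside $W$ only. By (\ref{LR}), $\tilde U\approx U_{I'}$. The operator $\tilde U$ conserves the total number of holes in $W$, so it commutes with $\Pi\otimes\Pi$. It creates no hole outside $W$. Hence
\[
\tilde U(\Pi\phi\otimes\Omega)=(\Pi\otimes\Pi)\,\tilde U(\phi\otimes\Omega)
=(\Pi\otimes P_0)\,\tilde U(\phi\otimes\Omega).
\]
So the second factor of $U_{I'}(\Pi\phi\otimes\Omega)$ is also $\Omega$, up to a negligible error:
\begin{equation}
U_{I'}(\Pi\phi\otimes\Omega)\approx(K_{I'}\Pi\phi)\otimes\Omega .
\label{s1}
\end{equation}
Let $B$ be supported in $I'$ at distance at least $\ell$ from its ends. Then (\ref{inter}) and (\ref{s1}) give
\begin{equation}
K_{I'}B\,\Pi\phi\approx(1\otimes\langle\Omega|B)\,U_{I'}(\Pi\phi\otimes\Omega)
\approx\omega(B)\,K_{I'}\Pi\phi .
\label{s1b}
\end{equation}

{\it Step 2: a hole-free region has low energy density.} We use the method of Ref.\cite{AKL}. Write $H=H'+V$, where $V$ consists of the two bonds leaving $X$. Then $H'=H_X+H_{\rm out}$, and $H_{\rm out}$ acts on the complement of $X$. Let $E_{\rm out}$ be its lowest energy with $N$ holes. A product trial state with no hole in $X$ gives $e_X+E_{\rm out}\ge E_L(N)-\|V\|$.

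The projector $Q_X\Pi_X$ commutes with $H'$. On its range in the $N$-hole sector we thus have $H'\ge E_L(N)+\theta\ell-\|V\|$. For $\xi>0$ it follows that
\[
\|Q_X\Pi_X\phi\|\le e^{-\xi(\theta\ell-\|V\|-\Delta)}\,\|e^{\xi H'}e^{-\xi H}\|\,\|\phi\| .
\]
Differentiation in $\xi$ shows that
$\|e^{\xi H'}e^{-\xi H}\|\le\exp\int_0^\xi\|e^{sH}Ve^{-sH}\|\,ds$.
The $j$-fold commutator of $H$ with $V$ has norm at most $C^{j+1}j!$. The last expression is therefore bounded, uniformly in $L$, for a small fixed $\xi$. Hence
\begin{equation}
\|Q_X\Pi_X\phi\|\le Ce^{-c\ell}\|\phi\|,
\label{s2}
\end{equation}
and the same holds for $X'$.

\medskip
{\it Step 3: a lower bound for $K$.} We have $\|Q_X\Pi\phi\|\le\|Q_X\Pi_X\phi\|$. Inserting (\ref{s1}) and (\ref{s2}) into Lemma 2 gives
\begin{equation}
\|\Pi\phi\|^2\le C\,{\bf E}\,\|K_{I'}\Pi\phi\|^2+C_p\ell^{-p}\|\phi\|^2 ,
\label{s3}
\end{equation}
where the ends of $I'$ lie in $X$ and $X'$.

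\medskip
{\it Step 4: low-energy states are approximate eigenvectors of $K$.} Let $\psi=P\psi$ and $c_1={\rm Tr}\,\rho_{I_1}^2\ge c_0$. The vector $\phi=(K_{I_1}-c_1)\psi$ is admissible in Steps 1--3, and $\|\phi\|\le C\|\psi\|$. Let $B$ be $K_{I_1}-c_1$ computed with the bonds inside $I_2$ only. It commutes with $\Pi$, so $\Pi\phi\approx B\Pi\psi$. Also $\omega(B)\approx0$, by (\ref{LR}) and the time invariance of $\omega$.

Now apply (\ref{s1b}) to $\psi$. For all intervals in the average ${\bf E}$ it gives
\[
K_{I'}\Pi\phi\approx K_{I'}B\,\Pi\psi\approx\omega(B)K_{I'}\Pi\psi\approx0 .
\]
By (\ref{s3}), $\Pi\phi\approx0$. Therefore $B\Pi\psi\approx0$, that is,
\begin{equation}
K_{I_1}\Pi\psi\approx c_1\Pi\psi .
\label{s4}
\end{equation}

Finally, let $\psi$ and $\psi'$ both lie in the range of $P$. Using (\ref{s4}) for $\psi'$, and then (\ref{s1b}) with $I'=I_1$, we find
\[
\langle\Pi\psi'|(A-\omega(A))\Pi\psi\rangle\approx
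c_1^{-1}\langle\Pi\psi'|K_{I_1}(A-\omega(A))\Pi\psi\rangle\approx0 .\qquad\square
\]

For a translation-invariant ground state with $\delta$ holes per site, $\langle\Pi_W\rangle\ge1-2\delta|W|$. Suppose $4\delta|W|\le1$ and that no hole is observed in $W$. Then the conditional state on $I$ differs from $\omega$ by at most $2C_pR^{-p}$ in norm. In a hole-free stretch of this kind there is thus no free spinon, and no string of disturbed spins joining two holes. This is a gauge-invariant form of the confinement proposed in Ref.\cite{IM}.

\section{Quasi-excitations in the confinement phase}

We now turn to $N\ge1$ holes on the infinite ladder. Let $E_N$ be the bottom of the spectrum of $H$ on $\HH_N$, and define the threshold
\begin{equation}
\Sigma_N=\min\Big\{E_N+\Delta,\ \min_{1\le M<N}\big(E_M+E_{N-M}\big)\Big\}.
\end{equation}
For one hole, $\Sigma_1=E_1+\Delta$.

Let $T$ be the translation by one rung. Let $\Lambda_x$ project on the states whose leftmost hole is on rung $x$, and put $\FF=\Lambda_0\HH_N$. The map $\hat\psi(k)=\sum_xe^{-ikx}T^{-x}\Lambda_x\psi$ identifies $\HH_N$ with square-integrable $\FF$-valued functions of the total momentum $k$. Only leg hopping moves the leftmost hole, and it does so by one rung. Hence $H$ acts on $\hat\psi(k)$ as
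\begin{equation}
H_N(k)=H_d+e^{ik}b+e^{-ik}b^\dagger ,
\label{Hk}
\end{equation}
where $H_d$ is self-adjoint on $\FF$ and $b$ is bounded. The space $\FF$ contains arbitrary excitations of the spin background and is infinite-dimensional.

We call an operator almost local if, for every $p$, it is within $O(R^{-p})$ of an operator supported in $[-R,R]$.

\medskip
\noindent{\bf Theorem 2.} {\it Assume (G), and let $t,t'$ be arbitrary.

(a) For each $k$, the spectrum of $H_N(k)$ below $\Sigma_N$ consists of isolated eigenvalues of finite multiplicity. They form real-analytic branches in $k$.

(b) The Bloch state of each such eigenvector is $\sum_xe^{ikx}T^xO\,\Omega$, with $O$ almost local. It has a non-zero overlap with $A\Omega$ for some strictly local $A$. The eigenspaces carry half-odd-integer spin for odd $N$ and integer spin for even $N$.

(c) The lowest one-hole energy $E_1$ always lies on such a branch. On rings, $E_L(1)-E_L(0)\to E_1$ as $L\to\infty$.}
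\medskip

\noindent{\it Proof of (a).} Fix $E<\Sigma_N$ and $0<\eta<\Sigma_N-E$. Let $P$ project on the states of $\HH_N$ with energy at most $E$. Let $\Theta$ project on the states with at least one hole on rung $0$. We first show that $\Theta P$ is compact.

Take $X=[-2\ell,-\ell-1]$, $X'=[\ell+1,2\ell]$, and an interval $I$ with its ends in $X$ and $X'$. For $\psi=P\psi$, the vector $U_I(\psi\otimes\Omega)$ has $N$ holes in total and energy below $\Sigma_N$. It has no component with holes in both copies, since that would cost at least $E_M+E_{N-M}$. If all holes are in the second copy, the first copy must be $\Omega$, since anything else costs at least $E_N+\Delta$. Therefore
\begin{equation}
(1\otimes\Theta)\,U_I(\psi\otimes\Omega)=\Omega\otimes\Theta\,\tilde K_I\psi,\qquad
\tilde K_I=(\langle\Omega|\otimes1)\,U_I\,(1\otimes|\Omega\rangle).
\label{Kt}
\end{equation}

In terms of matrix units $e_{\alpha\beta}$ on $I$, we have $F_I=\sum e_{\alpha\beta}\otimes e_{\beta\alpha}$. Thus
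\[
\tilde K_I=\int ds\,f(s)\,e^{isH}\Big(\sum_{\alpha,\beta}e_{\beta\alpha}|\Omega\rangle\langle\Omega|e_{\alpha\beta}\Big)e^{-isH}.
\]
The operator in parentheses has finite rank, so $\tilde K_I$ is compact.

By (\ref{inter}), the left side of (\ref{Kt}) is $\approx U_I(\Theta\psi\otimes\Omega)$. By (\ref{DX}),
\[
\|Q_X\Theta\psi\|^2\le\|Q_X\psi\|^2\le\frac{E+4\|h\|}{\theta\ell}\,\|\psi\|^2 ,
\]
and likewise for $X'$. Lemma 2 with $\chi=\Theta\psi$ now gives
\begin{equation}
\|\Theta\psi\|^2\le C\,{\bf E}\,\|\tilde K_I\psi\|^2+\frac{C}{\ell}\,\|\psi\|^2 .
\end{equation}
Let $\psi_j=P\psi_j$ be unit vectors that tend weakly to zero. The average contains finitely many compact operators, so $\limsup\|\Theta\psi_j\|^2\le C/\ell$. Since $\ell$ is arbitrary, $\Theta P$ is compact.

Next let $g\ge0$ be continuous, with compact support below $\Sigma_N$. Because $\Lambda_0=\Lambda_0\Theta$, the operator
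\[
\Lambda_0\,g(H)\,\Lambda_0=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,g(H_N(k))
\]
is compact. If $\varphi_j\to0$ weakly in $\FF$, the functions $k\mapsto\langle\varphi_j|g(H_N(k))|\varphi_j\rangle$ therefore have integrals tending to zero. They are non-negative, and they are equicontinuous by (\ref{Hk}). So they tend to zero at every $k$, and each $g(H_N(k))$ is compact. This proves discreteness. Analyticity follows from the Rellich-Kato theorem for self-adjoint analytic families \cite{Kato}.

\medskip
\noindent{\it Proof of (b).} Once the eigenvalue is isolated, we can follow the idea of Ref.\cite{Hae}. Choose a smooth, compactly supported $g$ that equals $1$ at the eigenvalue and vanishes on the rest of the spectrum of $H_N(k)$. The vectors $A\Omega\in\FF$ with $A$ local are dense in $\FF$. Their projections on the finite-dimensional eigenspace therefore fill that space. Hence each eigenvector is $\varphi=g(H_N(k))A\Omega$ for some local $A$, and $\langle\varphi|A\Omega\rangle=\|\varphi\|^2\ne0$.

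Write $g(\nu)=\int\check g(s)e^{i\nu s}ds$ and put $O=\int\check g(s)\tau_s(A)\,ds$. By (\ref{LR}), $O$ is almost local. Since $O\Omega=g(H)A\Omega$, its component of momentum $k$ is $\varphi$, which is the first claim. The Jordan-Wigner string to the left of $A$ acts trivially on $\Omega$. So $A$ may also be taken as a polynomial in the electron operators of finitely many rungs.

By uniqueness, $\omega$ is SU(2) invariant. Spin rotations thus act on $\FF$ and commute with $H_N(k)$. A rotation by $2\pi$ acts as $(-1)^N$, which gives the last claim.

\medskip
\noindent{\it Proof of (c).} The bottom of the spectrum of $H_1(k)$ is continuous in $k$. Its minimum is $E_1<\Sigma_1$, so (a) applies there.

Let $\omega_L$ be the normalized trace over the ground states of the undoped ring. Its limit points are invariant energy minimizers, so $\omega_L\to\omega$. For a local $A$ that creates one hole, with $A\Omega\neq0$,
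\[
E_L(1)-E_L(0)\le\frac{\omega_L(A^\dagger[H,A])}{\omega_L(A^\dagger A)}
\ \longrightarrow\ \frac{\langle A\Omega|H|A\Omega\rangle}{\|A\Omega\|^2}.
\]
The infimum of the right side over $A$ is $E_1$.

Conversely, let $\psi$ be a normalized one-hole ground state of the ring. Label the rungs so that $\|\Theta\psi\|^2\ge1/L$. Take $\ell=\lfloor L/10\rfloor$, and $X,X'$ as in (a). The vector $\Theta\psi$ has no hole in $X$ or $X'$. So (\ref{s2}) and Lemma 2 provide an interval $I$ with $\|U_I(\Theta\psi\otimes\Omega)\|\ge cL^{-1/2}$ for large $L$. By (\ref{inter}), $U_I(\psi\otimes\Omega)$ then has a non-zero component with the hole in the second copy. The energy of that component is at least $E_L(0)+E_1$ and at most $E_L(1)+\eta$. Since $\eta>0$ is arbitrary, the limit follows. $\square$

\medskip
The lightest charge carrier thus has the charge of a hole and half-odd-integer spin, and both are carried by one almost local object. There is no holon-spinon continuum below $E_1+\Delta$. By analyticity, a normalizable stationary state can exist in this range only if a branch is exactly flat. The theorem also applies to pairs: whenever $E_2<2E_1$, the pair is a Bloch particle of charge $2e$ and integer spin.

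\section{Spectral weight of the electron}

Theorem 2 does not say that the local operator $A$ can be a single electron operator. We study this question here. Let $o=(0,1)$. The electron removal spectrum at momentum $k$ is the spectral measure of $H_1(k)$ in the vector $C_{o\sigma}\Omega\in\FF$. We replace $(t,t')$ by $(\lambda t,\lambda t')$, put $w=2|t|+|t'|>0$, and write $E_1(\lambda)$ for the lowest one-hole energy.

\medskip
\noindent{\bf Theorem 3.} {\it Assume (G) and fix $k$. There is a real-analytic eigenvalue branch $\varepsilon(\lambda)<E_1(\lambda)+\Delta$ of $H_1(k)$, defined for $0\le\lambda<\lambda_*$, with $\varepsilon(0)=E_1(0)$. The electron spectrum has a $\delta$-peak of positive weight at $\varepsilon(\lambda)$ for $\lambda=0$, and for all $\lambda<\lambda_*$ except isolated values. Either $\lambda_*=\infty$, or the branch reaches $E_1+\Delta$ at $\lambda_*$. In all cases $\lambda_*\ge\Delta/(2w)$.}
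\medskip

\noindent{\it Proof.} At $\lambda=0$ the hole does not move. By the symmetry between the legs, it suffices to place it at $o$. Attach a free spin at $o$. This identifies the space of states with the hole at $o$, tensored with ${\bf C}^2$, with $\HH_0$. The operator $H_1(k)-\mu$ becomes
\[
H^\circ=H+\sum_jJ_{oj}\,p_{oj},
\]
which is the Heisenberg ladder without the three bonds at $o$. Up to signs, $\Omega=\sum_\sigma C_{o\sigma}\Omega\otimes|\sigma\rangle$. By spin symmetry, the spectral measure of $H^\circ$ in $\Omega$ is twice the electron spectrum, shifted by $\mu$.

Consider an undoped ring of even length, and rotate the spins of one sublattice so that $p_{ij}=\frac12\sum_{\alpha,\beta}|\alpha\alpha\rangle\langle\beta\beta|$. Both $e^{-sH^\circ}$ and $e^{-\beta H}$ are then sums of words in the $p_{ij}$ with non-negative coefficients. For two words $W_1,W_2$ with $q$ letters in total, ${\rm Tr}(W_1W_2)$ is $2^{-q}$ times a factor $2$ for each closed spin line \cite{AN}.

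Let $B$ be a matrix unit of this basis on finitely many sites. Inserting $B$ and $B^\dagger$ cuts some lines and fixes the spin at every loose end. An uncut loop still contributes $2$, while each open piece contributes $0$ or $1$. Hence
\[
0\le{\rm Tr}(B^\dagger W_1BW_2)\le{\rm Tr}(W_1W_2).
\]
Sum over the words, divide by ${\rm Tr}\,e^{-\beta H}$, and let $\beta\to\infty$. This gives
\[
\omega_L\big(B^\dagger e^{-s(H^\circ-E_L(0))}B\big)\le\omega_L\big(e^{-s(H^\circ-E_L(0))}\big).
\]
Both sides are Laplace transforms of measures on $[0,\infty)$, since $H^\circ\ge H$. Their Fourier transforms converge as $L\to\infty$, by (\ref{LR}) and $\omega_L\to\omega$. So the Laplace transforms converge too, and
\begin{equation}
\langle B\Omega|e^{-sH^\circ}|B\Omega\rangle\le\langle\Omega|e^{-sH^\circ}|\Omega\rangle\qquad(s>0).
\label{dom}
\end{equation}
The vectors $B\Omega$ span a dense subspace of $\HH_0$. By (\ref{dom}), none of them has spectral weight below the lowest point of the measure of $\Omega$. That point is therefore the bottom of the spectrum of $H^\circ$. By Theorem 2 it is isolated, so it carries positive weight.

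For $\lambda\neq0$, $H_1(k)$ changes by $\lambda$ times an operator of norm at most $w$. The vector $C_{o\sigma}\Omega$ does not depend on $\lambda$. By the Rellich-Kato theorem, the lowest eigenvalue splits into finitely many analytic branches with analytic projections. At least one of these projections does not annihilate $C_{o\sigma}\Omega$ at $\lambda=0$. We choose that branch.

Its slope is at most $w$ in absolute value, so it has a limit at any finite endpoint. If the limit is below $E_1+\Delta$, it is a discrete eigenvalue by Theorem 2, and the branch continues analytically together with its projection. The weight is thus an analytic function on $[0,\lambda_*)$ that is positive at $0$, and its zeros are isolated. Finally, $\varepsilon(\lambda)-E_1(\lambda)\le2\lambda w$, which gives the bound on $\lambda_*$. $\square$

\section{Discussion}

We have shown that confinement in the t-J ladder follows from the uniqueness and the gap of the undoped ground state. No expansion in the hopping is needed, and Theorem 1 holds at every doping. The mechanism is simple. If part of the ladder were in a different state at low cost, exchanging that part with a second, undoped ladder would excite the second ladder with an energy below its gap. The area law guarantees that this exchange has a non-zero amplitude. A single chain is gapless and violates (G), in agreement with the CSS found there. The proofs of Theorems 1 and 2 apply equally to any even-leg ladder that satisfies (G).

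The results also restrict the possible outcomes of the one-hole controversy. As long as (G) holds, increasing $t/J$ cannot produce a continuum at the bottom of the fixed-momentum spectrum near the band minimum. Nor can it detach the spin from the charge over arbitrarily long distances. What can happen is that the minimum of an analytic band moves, as found in Ref.\cite{WSK}, or that two bands cross. Along the branch of Theorem 3, at fixed $k$, the electron weight cannot vanish on an interval of hopping strengths.

Several points remain open. First, our theorems are unconditional only for $J<\epsilon_0J'$; at the isotropic point they rely on (G). Second, we have not excluded an exactly flat band. Third, the branch of Theorem 3 need not remain the lowest one. At very large $t/J$ one expects the lowest state to be a ferromagnetic polaron of spin larger than $1/2$. Such a state is covered by Theorem 2, but it has no overlap with a bare electron. Finally, Ref.\cite{IM} also predicts d-wave superconductivity in weakly coupled ladders. We have described the bound pair whenever it exists, but we have not proved binding or superconducting order.

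\end{document}
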